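# Waves in a magnetized plasma in Bopp-Landé-Thomas-Podolsky generalized electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear waves in a homogeneous magnetized plasma in Bopp-Landé-Thomas-Podolsky electrodynamics. For a cold plasma we obtain the dispersion relation at all angles and a necessary and sufficient condition for stability. For a warm collisionless plasma no stable range exists: at every density, thermal equilibrium has exactly six growing modes for each wave vector that is not parallel to the magnetic field. The largest growth rate is determined to leading exponential order for small Bopp length.

## I. Introduction

A point charge has infinite field energy in Maxwell's theory. Bopp [1], Landé and Thomas [2] and Podolsky [3] removed this divergence by adding higher derivatives to the vacuum constitutive law. The resulting BLTP theory contains a length $l$, for which hydrogen spectroscopy gives $l\lesssim10^{-18}\,$m [4]. It also contains massive waves of negative energy [5]. These are harmless in vacuum, where the equations are linear. Whether they remain harmless in matter has to be decided by calculation.

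Santos [6] noticed that the massive waves obey the dispersion relation of light in a plasma. Shala and Perlick [7] then determined all modes of an actual plasma, assuming it to be cold and non-magnetized. They found a critical density, given by $2l\omega_p=c$, and longitudinal waves with negative group velocity. They left the magnetized case open, and they expected that a pressure would change little. Related work concerns the foundations of BLTP kinetic theory [8] and screening and transport in the quantized theory [9, 10]. Magnetized cold plasmas have been treated in nonlinear electrodynamics [11]. We know of no earlier stability analysis of a magnetized plasma in the BLTP theory.

In this paper we include both the magnetic field and the temperature. Section III gives the dispersion relation and the exact critical density of a cold magnetized plasma. It also corrects the direction of the energy flux found in [7]. Section IV shows that in a warm magnetized plasma the critical density is zero. We count the growing modes exactly and show that, for electrons with cyclotron frequency $\Omega$ and temperature $T$, the largest growth rate is
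$$
\Gamma=\exp\Big(-\big(2\cdot3^{1/4}+o(1)\big)\sqrt{\frac{mc^3}{l\,\Omega\,k_BT}}\,\Big),\qquad l\to0 .
$$

It is well known that absorption amplifies a wave of negative energy [12], and Nesterenko [13] showed this for a higher-derivative oscillator with friction. Here no friction is added and the density need not be small. Our root counting adapts ideas from Duffin's theory of overdamped systems [14] and from the theory of generalized Nevanlinna functions [15], but uses no theorem from either. The exponent above is related to the Razin suppression of synchrotron radiation in a medium [16], with $c/l$ in the role of the plasma frequency.

## II. The BLTP field equations

In Heaviside-Lorentz units with $c=k_B=1$ the field equations are
$$
\nabla\cdot\vec B=0,\quad \nabla\times\vec E+\partial_t\vec B=0,\quad \nabla\cdot\vec D=\rho,\quad \nabla\times\vec H-\partial_t\vec D=\vec j,
$$
$$
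\vec D=(1-l^2\Box)\vec E,\qquad \vec H=(1-l^2\Box)\vec B,\qquad \Box=-\partial_t^2+\Delta .
$$
We linearize around a neutral homogeneous plasma in a constant field $B_0\vec b$, where $B_0>0$ and $|\vec b|=1$. The species $a$ has charge $q_a\ne0$, mass $m_a$ and signed cyclotron frequency $\Omega_a=q_aB_0/m_a$.

Perturbations are proportional to $e^{i(\vec k\cdot\vec r-\omega t)}$, with real $\vec k$ and complex $\omega=x+iy$. A mode is *growing* if $y>0$, and the plasma is *stable* if no $\vec k$ admits a growing mode. For $\omega\neq0$ the divergence equations follow from the others and from charge conservation. We write the linear response as $i\vec j=G\vec E$ and eliminate the magnetic field. This gives
$$
Q\vec E=0,\qquad Q(\omega)=\frac g\omega\big[(\omega^2-k^2)\mathbb 1+\vec k\,\vec k^{\,T}\big]+G(\omega), \tag{1}
$$
where
$$
g=1-l^2(\omega^2-k^2)=l^2(\omega_k^2-\omega^2),\qquad \omega_k=\sqrt{k^2+l^{-2}} .
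$$

Let $\vec e$ be a complex unit vector. For both plasma models below we will find that
$$
\vec e^{\,\dagger}G\vec e=\int\frac{d\mu(\nu)}{\nu-\omega},\qquad \mu(\mathbb R)=\omega_p^2, \tag{2}
$$
with a positive measure $\mu$ that depends on $\vec e$ and $\vec k$. With $\kappa^2=k^2-|\vec k\cdot\vec e|^2\in[0,k^2]$ we then have
$$
h(\omega):=\vec e^{\,\dagger}Q\vec e=h_0(\omega)+\int\frac{d\mu}{\nu-\omega},\qquad h_0=\frac{l^2(\omega_k^2-\omega^2)(\omega^2-\kappa^2)}{\omega}. \tag{3}
$$
Every zero of $\det Q$ is a zero of $h$ for some $\vec e$. For $y>0$,
$$
\frac{\operatorname{Im}h}{y}=l^2\Big(\omega_k^2+\kappa^2+\frac{\omega_k^2\kappa^2}{|\omega|^2}+y^2-3x^2\Big)+I,\qquad I=\int\frac{d\mu}{|\nu-\omega|^2}. \tag{4}
$$
For $l=0$ the right-hand side is positive, which is the classical stability of such plasmas in Maxwell's theory [17]. At a zero of $h$ with $y>0$, the Cauchy-Schwarz inequality gives
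$$
|h_0(\omega)|^2\le\omega_p^2\,I . \tag{5}
$$

We will twice use the following *counting argument*. Let $\mu\neq0$ be a finite sum of point masses in an interval $(-w,w)$, and suppose that $h(w)>0>h(-w)$. If $h$ has $N$ distinct poles, it has $N+3$ zeros. It rises from $-\infty$ to $+\infty$ between neighboring poles, which accounts for $N-1$ zeros. It also rises through zero between the largest pole and $w$, and between $-w$ and the smallest pole. Since $h\sim-l^2\omega^3$, it falls through zero at some $x_+>w$ and at some $x_-<-w$. This exhausts the zeros. *Hence all zeros are real and simple, with $h'<0$ at $x_\pm$ and $h'>0$ at the others.*

## III. Waves in a cold magnetized plasma

### A. Dispersion relation

We consider electrons, with $\Omega_e=-\Omega$, and any finite number of positive species $i$ with $\Omega_i\le\Omega$. Part or all of the positive charge may be immobile. Let $\omega_a^2=n_aq_a^2/m_a$, where $n_a$ is the number density, and $\omega_p^2=\sum_a\omega_a^2$. Since $\omega_a^2|\Omega_a|=n_a|q_a|\Omega_a^2/B_0$, neutrality implies
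$$
\sum_i\omega_i^2\Omega_i\le\omega_e^2\Omega . \tag{6}
$$

The matrix $J$ defined by $J\vec v=i\,\vec b\times\vec v$ is Hermitian, with eigenvalues $1,-1,0$. The linearized equation of motion reads $(\omega+\Omega_aJ)\vec v_a=i(q_a/m_a)\vec E$. Therefore
$$
G=-\sum_a\omega_a^2(\omega+\Omega_aJ)^{-1}.
$$
This has the form (2), with point masses in $[-\Omega,\Omega]$. The eigenvalues of $-\omega G$ are
$$
\Pi_R(\omega)=\omega_p^2+\frac{\omega_e^2\Omega}{\omega-\Omega}-\sum_i\frac{\omega_i^2\Omega_i}{\omega+\Omega_i},\qquad \Pi_L(\omega)=\Pi_R(-\omega),\qquad \omega_p^2 .
$$

Let $\eta=k/\omega$ and let $\vartheta$ be the angle between $\vec k$ and $\vec b$. We put
$$
R=g-\frac{\Pi_R}{\omega^2},\quad L=g-\frac{\Pi_L}{\omega^2},\quad P=g-\frac{\omega_p^2}{\omega^2},\quad S=\frac{R+L}2 .
$$
Then $Q/\omega$ is the usual cold-plasma matrix [18] with $\eta^2$ replaced by $g\eta^2$. Its determinant gives
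$$
(S\sin^2\vartheta+P\cos^2\vartheta)\,g^2\eta^4-\big(RL\sin^2\vartheta+PS(1+\cos^2\vartheta)\big)g\eta^2+PRL=0. \tag{7}
$$
Because $g=1-l^2\omega^2(1-\eta^2)$, this equation is of fifth degree in $\eta^2$, whereas the Appleton-Hartree equation is quadratic. For $B_0=0$ it reduces to $P(g\eta^2-P)^2=0$, which gives the longitudinal and transverse modes of [7].

### B. Critical density

Stability can be decided without solving (7). We show that it is equivalent to the condition
$$
w^2(1-l^2w^2)\ge\Pi_R(w)\quad\text{for some }w>\Omega. \tag{8}
$$

For $\omega>\Omega$, inequality (6) shows that $\Pi_R$ is strictly decreasing, that $\Pi_R>\omega_p^2$, and that
$$
\Pi_R-\Pi_L=2\omega\Big(\frac{\omega_e^2\Omega}{\omega^2-\Omega^2}-\sum_i\frac{\omega_i^2\Omega_i}{\omega^2-\Omega_i^2}\Big)\ge0 .
$$
So $\Pi_R(\omega)$ is the largest eigenvalue of both $-\omega G(\omega)$ and $\omega G(-\omega)$.

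Assume (8), let $k>0$ and put $w_k=\sqrt{w^2+k^2}$. At $\omega=\pm w_k$ we have $g=1-l^2w^2>0$. Thus, for every $\vec e$,
$$
\pm w_k\,h(\pm w_k)\ge w^2(1-l^2w^2)-\Pi_R(w_k)>0 .
$$
By the counting argument all zeros of $h$ are real, and hence so are all zeros of $\det Q$. The case $k=0$ follows by continuity.

Conversely, assume stability. For $\vec k\parallel\vec b$ and $J\vec E=\vec E$, Eq. (1) becomes
$$
(\omega^2-k^2)\big(1-l^2(\omega^2-k^2)\big)=\Pi_R(\omega).
$$
Clearing the denominators gives a real polynomial in $\omega$, whose roots must all be real. Its leading coefficient is $-l^2$, and it never vanishes at $\omega=\Omega$. The number of roots in $(\Omega,\infty)$ is therefore independent of $k$. Rescaling $\omega$ by $k$ shows that two roots satisfy $\omega/k\to1$ as $k\to\infty$. Hence there is a root $w>\Omega$ at $k=0$, and (8) holds. We have proved the following.

**Result 1.** *The cold plasma is stable, for all wave numbers and all angles, if and only if (8) holds. In particular, it is unstable at every positive density if $l\Omega\ge1$.*

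For immobile ions, (8) says that $\omega_p^2$ does not exceed the maximum of $w(w-\Omega)(1-l^2w^2)$ on $\Omega<w<1/l$. Setting the derivative to zero at $w=\xi/l$ gives the boundary of the stable region,
$$
l\Omega=\frac{2\xi(2\xi^2-1)}{3\xi^2-1},\qquad l\omega_p=\frac{\xi(1-\xi^2)}{\sqrt{3\xi^2-1}},\qquad \frac1{\sqrt2}<\xi<1 .
$$
For an electron-positron plasma $\Pi_R=\omega_p^2\omega^2/(\omega^2-\Omega^2)$, and (8) becomes
$$
2l\omega_p+l^2\Omega^2\le1 .
$$
Both boundaries tend to the critical density of [7] as $\Omega\to0$. That density is thus the onset of an instability: the transverse modes that are evanescent for real $\omega$ include growing ones for real $\vec k$.

### C. Energy flux

Longitudinal waves along $\vec b$ do not feel the magnetic field, so they coincide with those of [7]. If $r$ is the coordinate along $\vec b$, then $D=E+l^2(E_{tt}-E_{rr})$ and $j=-D_t$. Differentiation verifies the energy balance
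$$
\partial_t\Big(ED-\tfrac12E^2-\tfrac12l^2E_t^2-\tfrac12l^2E_r^2\Big)+\partial_r\big(l^2E_tE_r\big)=-jE .
$$
For $E=\mathcal E\cos(kr-\omega t)$ the flux is $-l^2\omega k\,\mathcal E^2\sin^2(kr-\omega t)$, which has the opposite sign to the expression in [7]. Including the kinetic energy, the mean energy density is
$$
\tfrac12\mathcal E^2\Big(\frac{\omega_p^2}{\omega^2}-l^2\omega^2\Big)=\tfrac14\mathcal E^2h'(\omega).
$$
The mean flux divided by this density is $l^2\omega^3k/(l^2\omega^4-\omega_p^2)$, the group velocity. So the modes with negative group velocity have positive energy and carry it *backwards*. The upper branch, where $h'<0$, has negative energy.

## IV. Waves in a warm magnetized plasma

### A. Dispersion relation

Each mobile species now obeys the relativistic Vlasov equation
$$
\partial_tf_a+\vec v\cdot\nabla f_a+\frac{q_a}{m_a}(\vec E+\vec v\times\vec B)\cdot\nabla_uf_a=0,\qquad \vec v=\frac{\vec u}\gamma,\quad\gamma=\sqrt{1+u^2}.
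$$
The background distributions $F_a(\gamma)\geq0$ are isotropic, continuously differentiable and non-increasing, with finite density and
$$
0<\omega_p^2:=\sum_a\frac{q_a^2}{3m_a}\int|F_a'|\,v^2\,d^3u<\infty .
$$
Thermal equilibrium is the Maxwell-Jüttner case $F_a\propto e^{-\gamma/\Theta_a}$, where $\Theta_a=T_a/m_a$.

The particle response is the standard one [18, 19], and we recall its derivation. Choose the third axis along $\vec b$ and write $\vec k=(k_\perp,0,k_\parallel)$ and $\vec u=(u_\perp\cos\varphi,u_\perp\sin\varphi,u_\parallel)$. Omitting the species index, the perturbation $f_1$ satisfies
$$
(\omega-\mathcal L)f_1=i\frac qm|F'|\,\vec v\cdot\vec E,\qquad \mathcal L=\vec k\cdot\vec v+i\frac\Omega\gamma\partial_\varphi .
$$
With $z=k_\perp u_\perp/\Omega$, the functions $e^{iz\sin\varphi-in\varphi}$, $n\in\mathbb Z$, form an orthonormal eigenbasis of $\mathcal L$ on the circle. The eigenvalues are
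$$
\nu_n=\frac{n\Omega+k_\parallel u_\parallel}{\gamma},
$$
and the expansion coefficients of $\vec v$ are
$$
\vec V_n=\frac1{2\pi}\int_0^{2\pi}\vec v\,e^{in\varphi-iz\sin\varphi}d\varphi=\frac1\gamma\Big(\frac{n\Omega}{k_\perp}J_n(z),\ iu_\perp J_n'(z),\ u_\parallel J_n(z)\Big). \tag{9}
$$
Computing the current gives (2) with
$$
d\mu(\nu)=\sum_a\frac{q_a^2}{m_a}\sum_n\int|F_a'|\,|\vec V_n\cdot\vec e|^2\,\delta(\nu-\nu_n)\,d^3u\;d\nu . \tag{10}
$$
The total mass is $\omega_p^2$ by Parseval's identity and isotropy. Since $d^3u=2\pi\gamma\,d\gamma\,du_\parallel$, the measure has, for $\nu\ne0$, the density
$$
\varrho(\nu)=\sum_a\frac{2\pi q_a^2}{m_a|\nu|}\sum_n\int\gamma^2|F_a'|\,|\vec V_n\cdot\vec e|^2\,du_\parallel,\qquad \gamma=\frac{n\Omega_a+k_\parallel u_\parallel}{\nu}, \tag{11}
$$
where the integral is restricted to $\gamma>(1+u_\parallel^2)^{1/2}$.

### B. Growing modes

Suppose that one species has $F'<0$ on an open interval of $\gamma$ whose length is $\Delta\gamma\le\infty$. Let
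$$
k_\perp\neq0,\qquad \omega_k^2>3\Omega^2/(\Delta\gamma)^2, \tag{12}
$$
where $\Omega$ refers to that species. We count the zeros of $\det Q$ in three steps.

*First, every polarization is absorbed at high frequencies.* We claim that for each $\vec e$ and each real $x$ with $3x^2\ge\omega_k^2$,
$$
I(x+iy)\to\infty\quad\text{as }y\downarrow0 . \tag{13}
$$
By (12), the numbers $n\Omega/x$ are spaced by less than $\Delta\gamma$. One of them, with $n\neq0$, therefore lies in the interval where $F'<0$. So the resonance curve $\nu_n=x$ passes through a point with $u_\parallel=0$, $u_\perp>0$ and $F'<0$. Near this point the curve is
$$
u_\perp^2=p(u_\parallel):=(n\Omega+k_\parallel u_\parallel)^2/x^2-1-u_\parallel^2 .
$$
The polynomial $p$ is not constant: its linear term is non-zero if $k_\parallel\ne0$, and its quadratic term is non-zero otherwise.

Write $J_n(z)=z^{|n|}\Phi(z^2)$ and $zJ_n'(z)=z^{|n|}\Psi(z^2)$, with entire functions $\Phi$ and $\Psi$. On the curve,
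$$
\gamma z^{-|n|}\,\vec V_n\cdot\vec e=\Big(\frac{n\Omega}{k_\perp}e_1+u_\parallel e_3\Big)\Phi(z^2)+\frac{i\Omega}{k_\perp}e_2\Psi(z^2),\qquad z^2=\frac{k_\perp^2}{\Omega^2}\,p(u_\parallel).
$$
The right-hand side is entire in $u_\parallel$. If it vanished on an interval, it would vanish for all complex $u_\parallel$. We could then choose $u_\parallel$ such that $z$ is a positive zero of $J_n$. These zeros are simple, so $e_2=0$, and then $e_1=e_3=0$. This contradicts $|\vec e|=1$.

Hence the curve contains a point with $u_\perp>0$ and $F'\,\vec V_n\cdot\vec e\ne0$. Near it, $|\nu_n-x|$ is at most a constant times the distance from that point in the $(u_\perp,u_\parallel)$ plane. The inverse square of this distance is not integrable in two dimensions. Thus $\int d\mu/(\nu-x)^2=\infty$, and (13) follows by monotone convergence.

*Second, the growing modes lie in a compact set.* At a zero of $h$ with $y>0$, Eq. (4) gives $I\le3l^2|\omega|^2$. Then (5) gives
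$$
l\,|\omega_k^2-\omega^2|\,|\omega^2-\kappa^2|\le\sqrt3\,\omega_p|\omega|^2 .
$$
So $|\omega|<R_0$, where $R_0$ depends only on $k$, $l$ and an upper bound for the mass of $\mu$. Equation (4) also excludes zeros with $x=0$.

Now consider, for each $y>0$, the set of pairs $(x,\vec e)$ with $|x|\le R_0$ and $l^2(\omega_k^2-3x^2)+I(x+iy)>0$. These sets are relatively open, and they increase as $y\downarrow0$. By (13) they cover the compact set of all such pairs, so one of them covers it. By (4), there is therefore a $y_0>0$ such that
$$
\operatorname{Im}h>0\quad\text{for all }\vec e,\quad |x|\le R_0,\quad 0<y\le y_0. \tag{14}
$$

*Third, we deform the response.* Let $\tilde G=-\alpha(\omega+i/l)^{-1}\mathbb 1$, with small $\alpha\in(0,\omega_p^2]$. This is of the form (2) with a Lorentzian measure of mass $\alpha$, and it satisfies (13). After decreasing $y_0$, (14) holds for both $G$ and $\tilde G$. By linearity it holds for $(1-s)G+s\tilde G$, $0\le s\le1$. During this deformation the zeros of $\det Q$ in each upper quadrant stay in a fixed compact subset of that open quadrant. By the argument principle their number does not change.

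At $s=1$ the matrix $Q$ is diagonal, with entries $h_0-\alpha/(\omega+i/l)$, where $\kappa=k,k,0$. As $\alpha\to0$, the zeros of an entry tend to $-i/l$ and to the simple real zeros $x$ of $h_0$. The latter acquire the imaginary part
$$
-\frac{\alpha}{l\,(x^2+l^{-2})\,h_0'(x)}+O(\alpha^2).
$$
We have $h_0'<0$ at $x=\pm\omega_k$ and $h_0'>0$ at $x=\pm\kappa$. Each entry therefore has exactly one zero in each upper quadrant.

**Result 2.** *Under condition (12), $\det Q$ has exactly six zeros with $\operatorname{Im}\omega>0$, counted with multiplicity. Three have positive and three have negative real part. This holds at every density and for every $l>0$ and $B_0>0$. In thermal equilibrium it holds for every $\vec k$ not parallel to $\vec b$.*

Condition (12) is always met for large $k$. Every background of Sec. IV A is thus unstable, even if its particle energies are bounded.

For $k_\parallel=0$ the polarization $\vec e=\vec b$ decouples, because $G_{13}$ and $G_{23}$ are integrals of odd functions of $u_\parallel$. The same proof then gives exactly one growing mode with this polarization and $x>0$.

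### C. Growth rate

We now fix a Maxwell-Jüttner background and let $l\to0$. Lengths and times are measured in an arbitrary fixed unit. Let $\Gamma(l)$ be the supremum of $\operatorname{Im}\omega$ over all modes and all $\vec k$, and put
$$
\lambda=\frac{2\cdot3^{1/4}}{\sqrt{\max_a|\Omega_a|\Theta_a}} .
$$
We bound $\Gamma$ first from above and then from below. Constants $C$, and the required smallness of $l$, never depend on $\vec k$, $\vec e$ or $\nu$.

*Removing the low frequencies.* Fix $0<\varepsilon<1/2$ and put
$$
w=\sqrt{k^2+(1-\varepsilon)l^{-2}},\qquad \beta=\frac{2l^2\omega_p^2}{\varepsilon(1-\varepsilon)}<\frac12 .
$$
Split $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction to $|\nu|\le(1-\beta)w$. Let $h_1$ be (3) with $\mu_1$ in place of $\mu$. Then
$$
\pm h_1(\pm w)\ge\frac{\varepsilon(1-\varepsilon)}{l^2w}-\frac{\omega_p^2}{\beta w}=\frac{\varepsilon(1-\varepsilon)}{2l^2w}.
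$$

Suppose for the moment that $\mu_1$ is a non-zero finite sum of point masses, so that the counting argument applies. The function $h_1$ is concave on $[w,\infty)$, and $h_1(\omega_k)<0$. Since $\omega_k-w\le\varepsilon/(2l^2w)$, we obtain
$$
|h_1'(x_+)|\ge\frac{h_1(w)}{\omega_k-w}\ge1-\varepsilon>\frac12 ,
$$
and likewise at $x_-$.

The residues of $1/h_1$ sum to zero, because $1/h_1=O(\omega^{-3})$. Only those at $x_\pm$ are negative, and each of these has modulus at most 2. The moduli of all residues thus sum to at most 8, and partial fractions give $|1/h_1(\omega)|\le8/y$. Approximation by point masses extends this inequality to every $\mu_1$. Consequently each zero of $h$ with $y>0$ satisfies
$$
y\le8\,\Big|\int\frac{d\mu_2}{\nu-\omega}\Big| . \tag{15}
$$

*Estimating the high frequencies.* We treat each species separately. Shifting $\varphi$ by $\pm i\tau$ in the integral (9) gives, for $\tau>0$,
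$$
|\vec V_n|^2\le e^{2\tau}\exp\big(-2\tau(|n|-\zeta|z|)\big),\qquad \zeta=\frac{\sinh\tau}\tau .
$$
For $\gamma\le l^{-3/4}$ we choose $\tau=\sqrt{3/2}\,/\hat\gamma$, where $\hat\gamma=\max(\gamma,l^{-1/4})$. Then $\zeta^2=1+\tau^2/3+O(\tau^4)$ and $\beta\gamma^2=o(1)$. Hence, uniformly,
$$
\gamma^2(1-\beta)^2-\zeta^2u^2\ge\tfrac12-o(1).
$$
For $A\ge A'\ge0$ one has $Aw-A'k\ge\sqrt{A^2-A'^2}\sqrt{w^2-k^2}$. So if $|\nu_n|>(1-\beta)w$, then
$$
|\Omega|\,(|n|-\zeta|z|)\ge\gamma(1-\beta)w-\zeta ku\ge\frac{\sqrt{1-\varepsilon}}{l}\sqrt{\tfrac12-o(1)} .
$$
Let $\sum'$ denote the sum over these $n$. Summing the geometric series gives, for small $l$,
$$
{\sum}'|\vec V_n|^2\le\frac Cl\exp\Big(-\frac{(1-\varepsilon)\sqrt3}{l|\Omega|\hat\gamma}\Big).
$$
For $\gamma>l^{-3/4}$ we use only $\sum_n|\vec V_n|^2\le1$.

In the range $l^{-1/4}\le\gamma\le l^{-3/4}$, the inequality of the arithmetic and geometric means gives
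$$
\frac\gamma\Theta+\frac{\sqrt3}{l|\Omega|\hat\gamma}\ge\frac{\lambda}{\sqrt l}.
$$
Below this range the second term alone is of order $l^{-3/4}$. Above it, the first term alone is at least of that order. For all $\vec u$ we therefore have
$$
{\sum}'|F'|\,|\vec V_n|^2\le\frac{C\delta}{l}\,e^{-\varepsilon\gamma/\Theta},\qquad \delta=e^{-(1-\varepsilon)\lambda/\sqrt l}. \tag{16}
$$

By (10) and (16), the mass of $\mu_2$ is at most $C\delta/l$. Its density obeys the same bound. Indeed, in (11) the values of $\gamma$ exceed $|u_\parallel|$ and are spaced by $|\Omega/\nu|$. Hence
$$
\sum_n\gamma^2e^{-\varepsilon\gamma/\Theta}\le C(1+|\nu|)\,e^{-\varepsilon|u_\parallel|/(2\Theta)},
$$
and $|\nu|\ge1$ on the support of $\mu_2$ for small $l$.

Splitting the integral in (15) at $|\nu-x|=1$ now gives
$$
y\le\frac{C\delta}l\Big(1+\operatorname{arsinh}\frac1y\Big).
$$
This forces $y\le\delta^{1-\varepsilon}$ for small $l$. Since $\varepsilon$ was arbitrary,
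$$
\limsup_{l\to0}\sqrt l\,\ln\Gamma\le-\lambda . \tag{17}
$$

*A mode that attains the bound.* Take the species with the largest $|\Omega|\Theta$, and choose
$$
\gamma_*=\Big(\frac{\sqrt3\,\Theta}{l|\Omega|}\Big)^{1/2},\qquad k_\parallel=0,\qquad k=\frac{\sqrt2\,\gamma_*}l,\qquad \vec e=\vec b .
$$
Then $\kappa=k$. Let $\omega$ be the growing mode with $x>0$ found at the end of Sec. IV B.

We first locate $\omega$. If $x\le k$, then $y^2+k^4/|\omega|^2\ge k^2$ and the right-hand side of (4) is positive, which is impossible. So $x>k$ and $\sigma:=|\omega|^2-k^2>0$. Equation (4) now gives
$$
I\le l^2\big(3|\omega|^2-2k^2-k^4/|\omega|^2\big)\le4l^2\sigma .
$$
With (5) this yields $(l^2\sigma-1)^2\sigma\le4l^2\omega_p^2(\sigma+k^2)$. If $\sigma\ge l^{-2}$, it follows that
$$
(l^2\sigma-1)^2\le4l^2\omega_p^2(1+l^2k^2)=O(l).
$$
In either case $l^2\sigma\le1+o(1)$, and $I\le5$ for small $l$. By (17), $y$ is exponentially small. Hence
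$$
0<\nu^2-k^2\le(1+o(1))\,l^{-2}\qquad\text{for }x\le\nu\le x+y .
$$

For such $\nu$ we keep in (11) only one harmonic, with $\gamma=n\Omega/\nu\in[\gamma_*,\gamma_*+1]$, and only the range $1/\gamma_*\le u_\parallel\le2/\gamma_*$. There $\vec V_n\cdot\vec e=u_\parallel J_n(z)/\gamma$ and $|n|=(\sqrt2+o(1))\gamma_*^2/(l|\Omega|)$. The quantity
$$
t^2:=1-\frac{z^2}{n^2}=\frac{\nu^2-k^2}{\nu^2}+\frac{k^2(1+u_\parallel^2)}{\gamma^2\nu^2}
$$
lies between $(1-o(1))/\gamma_*^2$ and $(3/2+o(1))/\gamma_*^2$. Thus $t\to0$, $|n|t^3\to\infty$ and
$$
\tfrac23|n|t^3\le\frac{\sqrt3+o(1)}{l|\Omega|\gamma_*}.
$$

We use Debye's formula for positive $n$,
$$
J_n\big(n\sqrt{1-t^2}\big)=(1+o(1))\,(2\pi nt)^{-1/2}\,e^{-n(\operatorname{artanh}t-t)},
$$
which holds uniformly for $0<t<1$ as $nt^3\to\infty$. In this form it follows from Olver's uniform Airy approximation [20]. The signs of $n$ and $z$ do not affect $J_n(z)^2$. Since $\operatorname{artanh}t-t\sim t^3/3$, and powers of $l$ can be absorbed in the error term, we obtain on $[x,x+y]$
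$$
\varrho(\nu)\ge\exp\Big(-\frac{\gamma_*}\Theta-\frac{\sqrt3+o(1)}{l|\Omega|\gamma_*}\Big)=\exp\Big(-\frac{\lambda+o(1)}{\sqrt l}\Big).
$$
Finally, $5\ge I\ge(2y)^{-1}\min_{[x,x+y]}\varrho$. So $y$ obeys the same lower bound, which matches (17).

**Result 3.** *For a Maxwell-Jüttner plasma with fixed densities, temperatures and magnetic field,*
$$
\lim_{l\to0}\sqrt l\,\ln\Gamma(l)=-\frac{2\cdot3^{1/4}}{\sqrt{\max_a|\Omega_a|\Theta_a}} .
$$
*The limit does not depend on the densities. It is attained by waves that travel across the magnetic field and are polarized along it.*

## V. Conclusions

We have extended the theory of BLTP plasma waves to a background magnetic field, in both the cold and the kinetic description. A cold plasma has the dispersion relation (7) and is stable exactly under condition (8). For $l\Omega<1$ it therefore has a positive critical density. A warm plasma has none. Its cyclotron harmonics reach arbitrarily high frequencies and couple to all three polarizations of the massive waves, which have negative energy. Consequently the linear stability of magnetized thermal equilibrium, which holds for $l=0$, fails for every $l>0$.

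The growth rate vanishes faster than any power of $l$, so no expansion in the Bopp length can detect it. Result 3 is asymptotic, but it indicates the scales involved. For $l=10^{-18}\,$m, the exponent $\lambda/\sqrt l$ is about $2\times10^8$ for electrons at $10\,$keV in a field of $10\,$T. It is still about $10^3$ for $\Theta=1$ in a field of $10^{10}\,$T. The instability therefore gives no new experimental bound on $l$.

Our results concern the linearized classical theory, and we make no claim about its quantized versions or about nonlinear saturation. The exponential suppression comes from the Boltzmann factor. Plasmas with power-law tails, for which Result 2 holds but Result 3 does not apply, are therefore a natural subject for further work.
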